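\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Prob}[Th]{Problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title[Smooth torus-stable subvarieties]{Structure of smooth torus-stable subvarieties of flag varieties via pattern avoidance, hexagons, and trapezoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schubert varieties, positroid varieties, Hessenberg varieties and torus orbit closures are all stable under a maximal torus. We study arbitrary smooth torus-stable subvarieties of a simply laced flag variety, and show that two surfaces in $\Fl(3)$ serve as patterns governing their global structure. Such a variety is an iterated bundle of flag varieties if and only if it avoids the hexagon, if and only if its cohomology ring is a complete intersection. The proof is uniform in the Lie type and assumes no symmetry beyond the torus. It applies to all smooth projected Richardson varieties and to all smooth orbit closures of spherical subgroups of maximal rank. In a complete flag variety, avoiding the other surface, the trapezoid, is equivalent to having the moment graph of a Hessenberg variety.
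\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textit{Positroid varieties} are subvarieties of the Grassmannian cut out by the Pl\"ucker coordinates indexed by the nonbases of a positroid \cite{KLS}. Billey and Weaver \cite{BW} proved that the smooth ones are exactly those whose positroid is a direct sum of uniform matroids, so each is a product of Grassmannians. Their argument takes place on the Johnson graph of the positroid, and they ask how much geometry this graph controls. For \textit{Schubert varieties} the corresponding statement is the theorem of Ryan \cite{Ry} and Wolper \cite{Wo}: a smooth Schubert variety of type $A$ is an iterated Grassmannian bundle. Richmond and Slofstra \cite{RS} extended this to all finite types, with the help of type-by-type results on Weyl groups.

Both families are stable under a maximal torus $T$. So are many smooth subvarieties with no such bundle structure, for instance the permutohedral variety. In this paper we determine exactly which smooth $T$-stable subvarieties are iterated bundles of flag varieties.

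Throughout, $G$ is a connected complex semisimple group with \textit{simply laced} root system $\Phi$ and Weyl group $W$, and $Y=G/P$ is a flag variety. A \textit{smooth $T$-variety} is a nonempty, closed, irreducible, smooth, $T$-stable subvariety $X\subseteq Y$. Its \textit{moment graph} has the $T$-fixed points of $X$ as vertices and the $T$-stable curves as edges. For a positroid variety this is the Johnson graph. Each edge is parallel to a root, and its \textit{length} is its degree with respect to a fixed ample line bundle on $Y$.

A \textit{residue} of $X$ is a connected component of the fixed locus of a subtorus of $T$. Residues play the role of patterns, as they do for Schubert varieties in \cite{BBr,BP}. We need only two of them.

\begin{Ex}\label{ex:intro}
Write $\Fl(3)=\{(p,q)\in\PP^2\times\PP^2: p_1q_1+p_2q_2+p_3q_3=0\}$. Its moment graph is a hexagon together with its three long diagonals.
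\begin{enumerate}
\item A \textit{trapezoid} is one of the six surfaces $p_j=0$ or $q_j=0$. It is the Hirzebruch surface $\mathbb F_1$, and its moment graph is a trapezoid.
\item A \textit{hexagon} is a surface $c_1p_1q_1+c_2p_2q_2+c_3p_3q_3=0$ with distinct $c_1,c_2,c_3$. It is the del Pezzo surface of degree six, and its moment graph is the hexagon without the diagonals.
\end{enumerate}
We say $X$ \textit{avoids} one of these surfaces if no residue of $X$ is such a surface inside a residue $\Fl(3)$ of $Y$. This can be read off from the moment graph of $X$.
\end{Ex}

Our first theorem produces symmetries where none were assumed. Let $G_\alpha$ be the subgroup generated by the root subgroups $U_\alpha$ and $U_{-\alpha}$.

\begin{Th}\label{thm:longest}
Let $X$ be a smooth $T$-variety which avoids the hexagon. If an edge of maximal length in $X$ is parallel to $\alpha$, then $X$ is stable under $G_\alpha$.
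\end{Th}

To state the main theorem, we need the following notion.

\begin{Def}
A \textit{tower structure} on $X$ is a chain $X=F_0\supset F_1\supset\dots\supset F_m=\{\mathrm{pt}\}$ of smooth $T$-varieties, together with connected reductive subgroups $T\subset L_k\subseteq G$ with irreducible root systems and maximal parabolic subgroups $T\subset Q_k\subset L_k$. We require that $L_k$ preserves $F_{k-1}$, that $Q_k$ preserves $F_k$, and that the action map
\[
L_k\times^{Q_k}F_k\longrightarrow F_{k-1}
\]
is an isomorphism for each $k$.
\end{Def}

\begin{Th}\label{thm:main}
Let $X\subseteq G/P$ be a smooth $T$-variety. Then the following are equivalent.
\begin{enumerate}
\item The variety $X$ avoids the hexagon.
\item The variety $X$ has a tower structure.
\item There are Zariski locally trivial fibrations $X=X_m\to\dots\to X_1\to X_0=\{\mathrm{pt}\}$ whose fibers are flag varieties.
\item The ring $H^*(X;\C)$ is a complete intersection.
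\end{enumerate}
When these hold, the fibers in $(3)$ can be taken to be the varieties $L_k/Q_k$. In type $A$ these are Grassmannians.
\end{Th}

Many families avoid the hexagon for formal reasons. For $\M\subseteq W=(G/B)^T$, let $Y_\M$ be the set of $p\in G/B$ such that every fixed point of $\overline{Tp}$ lies in $\M$. This is the flag analog of requiring the Pl\"ucker coordinates of the nonbases of a matroid to vanish. Let $\pi:G/B\to G/P$ be the projection.

\begin{Cor}\label{cor:families}
A smooth $T$-variety $X\subseteq G/P$ has a tower structure in each of the following cases.
\begin{enumerate}
\item[(a)] $X=\pi(Y_\M)$ for some $\M\subseteq W$. This includes every smooth projected Richardson variety.
\item[(b)] $X$ is stable under a connected subgroup $H\supseteq T$ with finitely many orbits on $G/P$.
\item[(c)] $G/P$ is minuscule. In this case $X$ is a single orbit of a reductive subgroup containing $T$.
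\end{enumerate}
\end{Cor}

Part (c) shows that \textit{every} smooth $T$-stable subvariety of a Grassmannian is a product of Grassmannians, which contains the structure theorem of \cite{BW}. Part (b) with $H=B$ gives a case-free proof of the simply laced case of \cite{Ry,Wo,RS} for smooth varieties. It also covers the symmetric subgroups of maximal rank, including those in types $E_6,E_7,E_8$. Smooth orbit closures for several classical symmetric subgroups were studied by McGovern \cite{McG} and McGovern--Trapa \cite{MT}.

The second pattern singles out the regular semisimple Hessenberg varieties of \cite{DPS}.

\begin{Th}\label{thm:hess}
Let $X\subseteq G/B$ be a smooth $T$-variety. Then the following are equivalent.
\begin{enumerate}
\item The variety $X$ avoids the trapezoid.
\item The set $X^T$ is an orbit of a reflection subgroup of $W$.
\item The moment graph of $X$ is that of a connected regular semisimple Hessenberg variety for a reductive subgroup of $G$ containing $T$.
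\end{enumerate}
\end{Th}

By \cite{GKM}, a smooth $T$-variety containing all the fixed points of $G/B$ therefore has the equivariant cohomology ring of a Hessenberg variety. For smooth Lusztig varieties this is known from work of Abreu--Nigro \cite{AN} and Brosnan--Hong--Lee \cite{BHL}.

General $T$-stable subvarieties were studied locally by Carrell and Kuttler \cite{CK}. Our Lemma~\ref{lem:root} is in the spirit of their use of long roots, and of Demazure's description of the automorphisms of a toric variety. Ohn \cite{Ohn} constructed $T$-stable products of projective lines, and Hong--Lee--Park \cite{HLP} studied intersections of smooth $T$-varieties with Schubert varieties. Theorem~\ref{thm:main} has a toric precedent: a simple polytope whose two-dimensional faces are triangles and quadrilaterals is combinatorially a product of simplices \cite{Wi}. See \cite{LMP} for smooth toric Richardson varieties. Our results do not cover groups with two root lengths, or varieties containing both patterns.

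In Section~\ref{sec:background} we fix notation and describe the residues of rank two. In Section~\ref{sec:longest} we prove Theorem~\ref{thm:longest}. In Section~\ref{sec:bound} we construct a fibration of the moment graph. In Section~\ref{sec:fiber} we lift it to $X$ and prove Theorem~\ref{thm:main}. Section~\ref{sec:families} treats Corollary~\ref{cor:families} and Betti numbers, and Section~\ref{sec:hess} treats Theorem~\ref{thm:hess}. Open problems are in Section~\ref{sec:future}.

\section{Background}\label{sec:background}

\subsection{Moment graphs}
Normalize the invariant inner product so that $(\alpha,\alpha)=2$ for all roots. Using the ample line bundle, identify $Y^T$ with a $W$-orbit of weights, in such a way that the weights of $T_xY$ are the roots $\beta$ with $(x,\beta)>0$. Each $x\in Y^T$ has a $T$-stable open neighborhood $Y_x$ which is equivariantly isomorphic to $T_xY$. The $T$-stable curves through $x$ are the orbits $G_\beta x$ with $(x,\beta)>0$. Such a curve joins $x$ to $s_\beta x=x-(x,\beta)\beta$ and has length $(x,\beta)$.

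For a smooth $T$-variety $X$ and $x\in X^T$, let $\Phi_x$ be the set of weights of $T_xX$. We use three standard facts. A cocharacter $\mu$ is \textit{generic} if $\langle\mu,\cdot\rangle$ is injective on $Y^T$ and nonzero on $\Phi$.

\begin{enumerate}
\item[(F1)] The fixed locus in $X$ of a subtorus is smooth, and its tangent spaces are the invariant parts of those of $X$. In particular, $\beta\in\Phi_x$ if and only if $G_\beta x$ is an edge of $X$ and $(x,\beta)>0$.
\item[(F2)] For $p\in Y$, let $V(p)=(\overline{Tp})^T$. Then $z\in V(p)$ if and only if $p\in Y_z$. The set $V(p)$ is the vertex set of a polytope whose edges are $T$-stable curves in $\overline{Tp}$. For generic $\mu$, the limit $\lim_{t\to0}\mu(t)p$ is the vertex at which $\mu$ is largest \cite{GS}.
\item[(F3)] For generic $\mu$ and $z\in X^T$, the set of $p\in X$ with limit $z$ is an affine space, with tangent weights $\{\beta\in\Phi_z:\langle\mu,\beta\rangle>0\}$ at $z$ \cite{BB}.
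\end{enumerate}
A general point $p\in X$ has $V(p)=X^T$. Hence the edges of the polytope $\operatorname{conv}(X^T)$ are edges of $X$, and the moment graph is connected.

\subsection{Residues}
Let $A$ be a real subspace spanned by roots. Let $T_A$ be the identity component of the common kernel of these roots, and let $M_A$ be its centralizer in $G$. The component of $Y^{T_A}$ through $x\in Y^T$ is the flag variety $M_Ax$. Write $X(x,A)$ for the component of $X^{T_A}$ through $x$. It is a smooth $T$-variety, with tangent weights $\Phi_z\cap A$ at each of its vertices $z$.

We call $X(x,A)$ \textit{full} if it equals $M_Ax$. Equivalently, $\Phi_x$ contains every root $\beta\in A$ with $(x,\beta)>0$. If $\alpha\in A$ and $G_\alpha$ preserves $X$, then $G_\alpha$ preserves $X(x,A)$.

If $\beta,\gamma\in\Phi_x$ are orthogonal and span $A$, then $M_Ax=\PP^1\times\PP^1$ and the residue is full. Thus
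\begin{equation}\label{eq:orth}
\beta,\gamma\in\Phi_x \text{ and } (\beta,\gamma)=0\quad\Longrightarrow\quad \beta\in\Phi_{s_\gamma x}.
\end{equation}

\begin{Lemma}\label{lem:ranktwo}
Suppose $\Phi\cap A$ has type $A_2$ and $\dim X(x,A)\ge2$. Then $X(x,A)$ is a full $\PP^2$, a full $\Fl(3)$, a trapezoid, or a hexagon.
\end{Lemma}

\begin{proof}
The variety $M_Ax$ is $\PP^2$ or $\Fl(3)$, so we need only list the $T$-stable prime divisors of $\Fl(3)$. Each is defined by an irreducible bihomogeneous $T$-eigenvector in the factorial ring $\C[p,q]/(\sum p_jq_j)$. Every such eigenvector is a monomial times a binary form in $p_1q_1$ and $p_2q_2$, and binary forms split into linear factors. The irreducible ones are therefore those of Example~\ref{ex:intro}.
\end{proof}

We record the features of these residues, all visible in the coordinates of Example~\ref{ex:intro}. The edges of $\Fl(3)$ are of three types. There are two \textit{short} types, along which only $p$ or only $q$ moves, and one \textit{long} type. Their lengths are $a$, $b$ and $a+b$. More generally, the degree of any line bundle on a long edge is the sum of its degrees on the two short types.

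\begin{enumerate}
\item[(R1)] In a full residue of dimension at least two, edges of maximal length occur in all three root directions. In $\PP^2$ the two weights at a vertex have inner product $1$. In $\Fl(3)$ the only weights at a vertex with inner product $-1$ are those of the two short edges.
\item[(R2)] A trapezoid is stable under $G_\alpha$ for exactly one pair of roots $\pm\alpha$ in $A$, its \textit{axis}. Two of its edges, the \textit{bases}, are parallel to the axis. The other two are the \textit{legs}. The tangent weight $\pm\alpha$ has the same sign at both ends of a leg.
\item[(R3)] The two legs of a trapezoid have the same short type. One base has the other short type, and the other base is long. The weights have inner product $1$ at the ends of the long base, and $-1$ at the ends of the short base.
\item[(R4)] A hexagon contains all six short edges and no long edge.
\end{enumerate}

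\section{Symmetries from Longest Edges}\label{sec:longest}

\begin{Lemma}\label{lem:root}
Let $X$ be a smooth $T$-variety, $x\in X^T$ and $\alpha\in\Phi_x$. If $(\alpha,\beta)\ge0$ for all $\beta\in\Phi_x$, then $X$ is stable under $U_\alpha$.
\end{Lemma}

\begin{proof}
The ring $\C[Y_x]$ is a polynomial ring whose generators have weights $-\beta$ with $(x,\beta)>0$, so it is positively graded. Let $\mathcal I$ be the ideal of $X\cap Y_x$. Since $X$ is smooth at $x$, the graded Nakayama lemma gives two conclusions. The ideal $\mathcal I$ is generated by eigenvectors $f_\gamma$ of weight $-\gamma$, where $\gamma$ runs over the weights of $T_xY/T_xX$. The ring $\C[Y_x]/\mathcal I$ is generated by eigenvectors of weights $-\beta$ with $\beta\in\Phi_x$.

The action of $U_\alpha$ on $Y$ defines a derivation $\partial$ of $\C[Y_x]$ of weight $\alpha$. Suppose $\partial f_\gamma\notin\mathcal I$. Then $\gamma-\alpha=\sum_{\beta\in\Phi_x}n_\beta\beta$ with all $n_\beta\ge0$, and so
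\[
(\gamma,\alpha)=2+\sum n_\beta(\beta,\alpha)\ge2.
\]
As $\Phi$ is simply laced, this forces $\gamma=\alpha$, which contradicts $\gamma\notin\Phi_x$. Hence $\partial\mathcal I\subseteq\mathcal I$. The vector field is thus tangent to $X$ on a dense open set, and its flow preserves $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:longest}]
Let $x$ be an end of an edge of maximal length, and choose the sign of $\alpha$ so that $\alpha\in\Phi_x$. Suppose $\beta\in\Phi_x$ has $(\alpha,\beta)=-1$. By Lemma~\ref{lem:ranktwo} and (R1), the residue at $x$ spanned by $\alpha$ and $\beta$ is $\Fl(3)$ or a trapezoid. By (R1) and (R3), our edge is short in this residue, and the residue contains a long edge. This contradicts maximality. So Lemma~\ref{lem:root} applies and $U_\alpha$ preserves $X$. The same argument at the other end of the edge applies to $U_{-\alpha}$.
\end{proof}

\section{Bound Roots and External Edges}\label{sec:bound}

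In this section $X$ is a smooth $T$-variety of positive dimension which avoids the hexagon. Fix an edge of maximal length and an end $x_0$ of it.

The set $\{\alpha\in\Phi: G_\alpha X=X\}$ is stable under its own reflections, so it is a closed subsystem of the simply laced system $\Phi$. Let $\Psi$ be the irreducible component containing the direction of the chosen edge. Let $L\supset T$ be the connected reductive subgroup with root system $\Psi$, and let $W_L$ be its Weyl group. For $\alpha\in\Psi$ we have
\begin{equation}\label{eq:internal}
\alpha\in\Phi_x\iff(x,\alpha)>0.
\end{equation}
Roots outside $\Psi$, and edges parallel to them, are called \textit{external}. The group $W_L$ acts on the moment graph and preserves the set of external edges. We want to map $X$ onto a flag variety of $L$ by contracting the external edges. The next definition describes the obstruction.

\begin{Def}
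A root $\alpha\in\Psi$ is \textit{bound} at $x\in X^T$ if $(x,\alpha)=0$, or if there is an external root $\beta$ with $(\alpha,\beta)\neq0$ such that the residue at $x$ spanned by $\alpha$ and $\beta$ is full.
\end{Def}

\begin{Lemma}\label{lem:unbound}
The direction $\alpha$ of the chosen edge is not bound at $x_0$.
\end{Lemma}

\begin{proof}
Suppose a full residue of type $A_2$ contains the chosen edge. By (R1) and Theorem~\ref{thm:longest}, $G_\beta$ preserves $X$ for all six roots $\beta$ of its plane. These roots then lie in $\Psi$.
\end{proof}

\subsection{Transport along external edges}
The following proposition is the key step.

\begin{Prop}\label{prop:transport}
Let $\gamma\in\Phi_x$ be external and $y=s_\gamma x$. If $\alpha\in\Psi$ is bound at $x$, then it is bound at $y$.
\end{Prop}

\begin{proof}
We start with an observation.
\begin{enumerate}
\item[$(*)$] If $(\alpha,\gamma)\ne0$ and the residue at $x$ spanned by $\alpha,\gamma$ is full, then $\alpha$ is bound at $y$, since $y$ lies in that residue.
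\end{enumerate}
Suppose $(x,\alpha)=0$. If $(\alpha,\gamma)=0$, then $(y,\alpha)=0$. Otherwise the residue spanned by $\alpha,\gamma$ lies in a $\PP^2$ and has both weights $\gamma$ and $s_\alpha\gamma$ at $x$, so $(*)$ applies.

Now suppose $(x,\alpha)\ne0$. There is a full residue $R=X(x,A)$ of type $A_2$ with $A\cap\Psi=\{\pm\alpha\}$, and $\dim R\geq 2$. If $\gamma\in A$, then $(*)$ applies. If $\gamma\perp A$, then $X(y,A)$ is full by \eqref{eq:orth}. In the remaining case, the roots in $A+\mathbb R\gamma$ form a system of type $A_3$. Write them as $e_j-e_k$ with $1\le j,k\le4$, in such a way that $A$ involves the indices $1,2,3$, and
\[
\alpha=\pm(e_1-e_2),\qquad \gamma=e_i-e_4\quad\text{for some } i\le3.
\]
For a vertex $z$, write $z_j-z_k$ for $(z,e_j-e_k)$. Say $jk$ is \textit{present} at $z$ if one of $\pm(e_j-e_k)$ is in $\Phi_z$. Write $s_{jk}$ and $G_{jk}$ for the reflection and the subgroup attached to $e_j-e_k$. Write $R_{jk4}$ for the residue at $x$ on the indices $j,k,4$.

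For $z\in R^T$, put
\[
I(z)=\{j\le3: e_j-e_4\in\Phi_z\}.
\]
The three roots $e_j-e_4$ are exactly the roots which restrict to a certain character of $T_A$. The corresponding weight space of $TX|_R$ is a $T$-equivariant vector bundle $N$ on $R$, with weights $\{e_j-e_4:j\in I(z)\}$ at $z$.

Call a pair $jk$ in $\{1,2,3\}$ \textit{active} if $I(s_{jk}x)\ne I(x)$. The weights of $\det N$ at the two ends of an edge differ by its degree times the root. So $jk$ is active exactly when it is an edge of $R$ at $x$ on which $\det N$ has nonzero degree. In $\PP^2$ the two edges at $x$ have equal degrees. In $\Fl(3)$ one of the three degrees is the sum of the other two. Therefore
\begin{equation}\label{eq:active}
\text{the number of active pairs is not } 1.
\end{equation}
Since the two weights of $\det N$ differ by a multiple of $e_j-e_k$, an active pair must be \textit{mixed}: exactly one of its members lies in $I(x)$.

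Let $jk$ be mixed, with $j\in I(x)$. If $R_{jk4}$ is stable under $G_{jk}$, then $k\in I(s_{jk}x)$, so $jk$ is active. Suppose it is not stable. Then either $x_j=x_k$, or $R_{jk4}$ has dimension at least two and is a trapezoid with axis $\pm(e_j-e_4)$ and with a leg $jk$ at $x$. Either way $j\in I(s_{jk}x)$, using (R2) in the second case, and $jk$ is inactive.

The number of mixed pairs is $0$ or $2$. By \eqref{eq:active}, there are two cases.

\medskip
\noindent\textbf{Case 1:} Every mixed pair is active. Let $j\le3$ with $j\ne i$. We claim $R_{ij4}$ is stable under $G_{ij}$. If $j\notin I(x)$, this holds because $ij$ is active. If $j\in I(x)$, then $i4$ and $j4$ are present at $x$, and so is $ij$ unless $x_i=x_j$. Thus $R_{ij4}$ is full, which proves the claim.

Since $y\in R_{ij4}$, the pair $ij$ is present at $y$ whenever $y_i\ne y_j$. The pair in $\{1,2,3\}$ not involving $i$ is orthogonal to $\gamma$, and it has the same property by \eqref{eq:orth}. Hence $X(y,A)$ is full, and $\alpha$ is bound at $y$.

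\medskip
\noindent\textbf{Case 2:} There are two mixed pairs, both inactive. The residue $R_{124}$ is stable under $G_{12}=G_\alpha$, so $12$ is not mixed. Therefore $I(x)=\{1,2\}$ or $I(x)=\{3\}$. If $I(x)=\{1,2\}$, then $i\in\{1,2\}$ and $R_{124}$ is full, so $(*)$ applies.

Suppose $I(x)=\{3\}$, so that $\gamma=e_3-e_4$. For each $j\in\{1,2\}$, one of the following holds.
\begin{enumerate}
\item[(i)] We have $x_j=x_3$. Then $y_j=y_4$.
\item[(ii)] The residue $R_{j34}$ is a trapezoid with axis $\pm\gamma$. Applying $s_\gamma$ to the leg $j3$ shows that $j4$ is present at $y$.
\end{enumerate}
Also $12$ is present at $y$ by \eqref{eq:orth}. So the residue at $y$ on the indices $1,2,4$ is full.

It remains to see that $e_1-e_4$ is external. In both (i) and (ii), $j4$ is absent at $x$. If $e_1-e_4$ were in $\Psi$, then so would be $e_2-e_4$, and \eqref{eq:internal} would give $x_1=x_4=x_2$. This contradicts $(x,\alpha)\neq0$. Hence $\alpha$ is bound at $y$.
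\end{proof}

\subsection{A fibration of the moment graph}
For $x\in X^T$, let $\chi_x$ be the sum of the roots $\alpha\in\Psi$ which are not bound at $x$ and satisfy $(x,\alpha)>0$. Clearly $\chi_{wx}=w\chi_x$ for $w\in W_L$. In particular,
\begin{equation}\label{eq:vertexwall}
\alpha\in\Psi\text{ and }(x,\alpha)=0\quad\Longrightarrow\quad(\chi_x,\alpha)=0.
\end{equation}

\begin{Lemma}\label{lem:wall}
Let $x$ and $y$ be joined by an external edge. Then $\chi_x=\chi_y$. If $\alpha\in\Psi$ is orthogonal to some point of the line segment $[x,y]$, then $(\chi_x,\alpha)=0$.
\end{Lemma}

\begin{proof}
Let $\gamma$ be the direction of the edge. By Proposition~\ref{prop:transport}, the same roots are bound at $x$ and at $y$. Let $\alpha\in\Psi$ be unbound. If $(\alpha,\gamma)=0$, then $(x,\alpha)=(y,\alpha)$. Otherwise the residue spanned by $\alpha,\gamma$ has dimension at least two, is stable under $G_\alpha$, and is not full. So it is a trapezoid with our edge as a leg, and $(x,\alpha)$ and $(y,\alpha)$ have the same sign by (R2). This proves $\chi_x=\chi_y$.

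For the second statement, \eqref{eq:vertexwall} lets us assume that $(x,\alpha)$ and $(y,\alpha)$ are nonzero and of opposite signs. This does not happen along a leg of a trapezoid with axis $\pm\alpha$. It does not happen in $\PP^2$ along an edge not parallel to $\alpha$. So the residue spanned by $\alpha,\gamma$ is $\Fl(3)$. Its six edges not parallel to $\alpha$ are external and form a cycle through all six vertices. Hence $\chi_x=\chi_{s_\alpha x}=s_\alpha\chi_x$.
\end{proof}

Choose a positive system $\Psi^+$, with simple roots $\alpha_1,\dots,\alpha_r$, for which $x_0$ is dominant. Put $\chi=\chi_{x_0}$. By Lemma~\ref{lem:unbound}, $(x_0,\chi)>0$. So we may choose $i$ with $(\chi,\alpha_i)\ne0$. Let $\varpi$ be the fundamental weight of $\Psi$ dual to $\alpha_i$, and let $W_Q\subset W_L$ be its stabilizer. Set
\[
\Delta=\{\alpha\in\Psi:(\varpi,\alpha)>0\},\qquad
\V=\{z\in X^T:(z,\alpha)>0\text{ for all }\alpha\in\Delta\}.
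\]
Both sets are stable under $W_Q$.

\begin{Prop}\label{prop:omega}
The sets $w\V$ for $w\in W_L/W_Q$ partition $X^T$. Define $\omega(z)=w\varpi$ for $z\in w\V$. Then $\omega$ is constant along external edges. For every edge with ends $z,z'$, the vector $\omega(z)-\omega(z')$ is a nonnegative multiple of $z-z'$.
\end{Prop}

\begin{proof}
Let $\Omega$ be the set of vertices joined to $x_0$ by paths of external edges. We first show $\Omega\subseteq\V$. Let $J=\{j:(\chi,\alpha_j)=0\}$, with corresponding subsystem $\Psi_J$ and Weyl group $W_J$. Consider the $W_J$-stable open cone
\[
\mathcal O=\{p:(p,\alpha)>0\text{ for all }\alpha\in\Psi^+\setminus\Psi_J\}.
\]
It contains $x_0$ by \eqref{eq:vertexwall}. A boundary point of $\mathcal O$ is $W_J$-conjugate to a dominant point orthogonal to some $\alpha_j$ with $j\notin J$. It is therefore orthogonal to a root $w\alpha_j$ with $w\in W_J$, and $(\chi,w\alpha_j)=(\chi,\alpha_j)\ne0$. By Lemma~\ref{lem:wall}, no segment of an external edge in $\Omega$ meets the boundary of $\mathcal O$. Hence $\Omega\subset\mathcal O$. Since $i\notin J$, we get $\Omega\subseteq\V$.

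The moment graph is connected, and an edge which is not external joins two $W_L$-conjugate vertices. So $X^T=W_L\Omega$, and the sets $w\V$ cover $X^T$.

Now let $w\notin W_Q$. We show $\V\cap w\V=\emptyset$. Multiplying $w$ on the left by an element of $W_Q$, we may assume $(w\varpi,\alpha_j)\ge0$ for $j\ne i$. Since $w\varpi\neq\varpi$ is not dominant, $(w\varpi,\alpha_i)<0$. Thus $\alpha_i\in\Delta$ and $-\alpha_i\in w\Delta$, so the two sets are disjoint.

It follows that $\V=W_Q\Omega$, so $\omega$ is constant along external edges. Finally, let $\alpha\in\Phi_z\cap\Psi$. Then $\omega(z)-\omega(s_\alpha z)=(\omega(z),\alpha)\alpha$. The coefficient is nonnegative, since $(\omega(z),\alpha)<0$ would force $(z,\alpha)<0$.
\end{proof}

\section{Reduction to a Fiber}\label{sec:fiber}

Keep the notation of Section~\ref{sec:bound}. Let $T\subset Q\subset L$ be the maximal parabolic subgroup with roots $\Psi\setminus\Delta$.

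\begin{Prop}\label{prop:fiber}
There is a $Q$-stable smooth $T$-variety $F\subset X$ such that the action map $\varphi:L\times^QF\to X$ is an isomorphism. Moreover, $F$ avoids the hexagon.
\end{Prop}

\begin{proof}
Choose a generic cocharacter $\mu$ which is negative on $\Psi^+$. Then $\varpi$ is the unique point of $W_L\varpi$ at which $\mu$ is smallest. We claim that
\begin{equation}\label{eq:Fprime}
F':=\{p\in X: V(p)\subseteq\V\}=\Big\{p\in X:\lim_{t\to0}\mu(t)p\in\V\Big\}.
\end{equation}
One inclusion is clear. For the other, (F2) shows that each element of $V(p)$ is joined to the limit by a path of edges of $X$ along which $\mu$ increases. By Proposition~\ref{prop:omega}, $\langle\mu,\omega\rangle$ weakly increases along this path. If the limit lies in $\V$, then this function takes its minimum value at the end of the path. So the whole path lies in $\V$.

The first description in \eqref{eq:Fprime} shows that $F'$ is closed, being the complement in $X$ of the charts $Y_z$ with $z\notin\V$. It also shows that $F'$ is stable under $T$ and under representatives of $W_Q$. The second description shows that $F'$ is stable under $U_{-\alpha}$ for $\alpha\in\Psi^+$, because $\langle\mu,-\alpha\rangle>0$. These subgroups and elements generate $Q$, so $F'$ is $Q$-stable.

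Let $z$ be the point of $\V$ at which $\mu$ is largest. By (F2) and \eqref{eq:Fprime}, $F'\cap Y_z$ is the cell of points of $X$ with limit $z$. We have $\Delta\subseteq\Phi_z$, and $\mu$ is negative on $\Delta$. If $\beta\in\Phi_z\setminus\Delta$, then $\beta$ is external or $s_\beta\in W_Q$. In both cases $s_\beta z\in\V$, so $\langle\mu,\beta\rangle>0$. By (F3), the cell is an affine space with tangent weights $\Phi_z\setminus\Delta$. Let $F$ be its closure. This is an irreducible component of $F'$, so it is stable under the connected group $Q$.

The $T$-fixed points of $L\times^QF$ are the points $[w,z']$ with $w\in W_L/W_Q$ and $z'\in F^T\subseteq\V$. By Proposition~\ref{prop:omega}, $\varphi$ is injective on them. A projective variety of positive dimension with a $T$-action has at least two fixed points. So the fibers of $\varphi$ over $X^T$ have at most one point. The locus in $X$ over which the fibers have positive dimension is closed and $T$-stable, and it has no fixed point. It is therefore empty, and $\varphi$ is finite.

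The fiber over $z$ is the single point $[1,z]$. The source is smooth there, and $d\varphi$ is an isomorphism: the weights in $\Delta$ come from $L/Q$, and the others from $F$. So $\varphi$ is finite and birational onto the smooth variety $X$. Hence it is an isomorphism, and $F$ is smooth.

Finally, suppose $F(x,A)$ is a hexagon. Then $X(x,A)=\Fl(3)$, since $X$ avoids the hexagon. All six vertices of this residue lie in $F$. Its image under $X\to L/Q$ thus has only one $T$-fixed point, and is a point. So $\Fl(3)\subseteq F$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(1)\Rightarrow(2)$]
Since $\Delta\neq\emptyset$, we have $\dim F<\dim X$ in Proposition~\ref{prop:fiber}. The result follows by induction on the dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(2)\Rightarrow(3)$]
By induction, there are fibrations $F_1=Z_{m-1}\to\dots\to Z_0=\{\mathrm{pt}\}$ with fibers $L_k/Q_k$ for $k\ge2$. Blanchard's lemma \cite[Prop.~4.2.1]{BSU} says that an action of a connected algebraic group descends along any proper map $f:Z\to Z'$ with $f_*\mathcal O_Z=\mathcal O_{Z'}$. So $Q_1$ acts compatibly on all the $Z_j$. Put $X_{j+1}=L_1\times^{Q_1}Z_j$. The maps $X_{j+1}\to X_j$ are Zariski locally trivial with the required fibers, because $L_1\to L_1/Q_1$ is Zariski locally trivial.
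\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(3)\Rightarrow(4)$]
By induction each $X_j$ is simply connected and has only even cohomology. By the Leray--Hirsch theorem, $H^*(X_j)$ is free over $H^*(X_{j-1})$, and the closed fiber of this ring map is the cohomology of a flag variety. The latter is a complete intersection by Borel's presentation. A flat local extension of a complete intersection, whose closed fiber is a complete intersection, is again one \cite{Av}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(4)\Rightarrow(1)$]
Let $S$ be a subtorus of $T$. Since $X$ has only even cohomology, $H_S^*(X)$ is a finite free module over $H^*_S(\mathrm{pt})$. Its fiber at the origin is $H^*(X)$. By the localization theorem, its general fiber is $H^*(X^S)$. Being a complete intersection is an open condition on the fibers of a finite flat family. So the cohomology ring of every residue is a complete intersection.

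An Artinian local complete intersection of embedding dimension $e$ has length at least $2^e$. The cohomology ring of a hexagon has embedding dimension $4$ and length $6$. So no residue is a hexagon.
\end{proof}

\section{Families Avoiding the Hexagon}\label{sec:families}

\begin{proof}[Proof of Corollary~\ref{cor:families}]
Suppose $D=X(x,A)$ is a hexagon in $M_Ax\cong\Fl(3)$. We derive a contradiction in each case, so that Theorem~\ref{thm:main} applies.

(a) The set $Y_\M$ is closed by (F2). Its fiber over each point of $D$ is projective and $T_A$-stable, so it contains a $T_A$-fixed point. Since $D$ is irreducible, $D\subseteq\pi(Y_\M\cap M_Aw)$ for a single component $M_Aw$ of $(G/B)^{T_A}$. The map $\pi$ sends $M_Aw$ isomorphically onto $M_Ax$. Hence all six fixed points of $M_Aw$ lie in $\M$. Then $M_Aw\subseteq Y_\M$, so $M_Ax\subseteq X$, a contradiction.

If $p$ lies in the Schubert cell or the opposite Schubert cell of $w$, then $w\in V(p)$. So the Richardson variety of a Bruhat interval $[u,v]$ equals $Y_{[u,v]}$. This justifies the second sentence of (a).

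(b) Let $C$ be the identity component of the centralizer of $T_A$ in $H$. For $p\in Y^{T_A}$, the tangent space of $(Hp)^{T_A}$ at $p$ is $\operatorname{Lie}(C)\cdot p$. So each $H$-orbit meets $Y^{T_A}$ in finitely many $C$-orbits. In particular $C$ has finitely many orbits on $M_Ax$. Since $T$ has infinitely many, $C$ contains $U_\alpha$ for some $\alpha\in A$. Then $U_\alpha$ preserves $D$. But $U_\alpha$ moves one vertex of $D$ along a long edge, contradicting (R4).

(c) For a minuscule embedding every edge has length $1$, so no residue of $Y$ is $\Fl(3)$. Moreover, every edge of $X$ has maximal length. By Theorem~\ref{thm:longest}, $X$ is stable under the reductive group generated by $T$ and the $G_\alpha$ with $\alpha\in\Phi_x$. The orbit of $x$ under this group is closed and has tangent space $T_xX$, so it equals $X$.
\end{proof}

A tower structure also enumerates the vertices and cells of $X$. Let $W^{(k)}$ be the set of minimal coset representatives for the Weyl group of $L_k$ modulo that of $Q_k$, and let $\ell_k$ be the length function on the Weyl group of $L_k$.

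\begin{Cor}
Suppose $X$ avoids the hexagon, and choose a tower structure with $F_m=\{x\}$. Then each vertex of $X$ is uniquely of the form $w_1\cdots w_mx$ with $w_k\in W^{(k)}$, and
\[
\sum_d\dim H^{2d}(X)\,q^d=\prod_{k=1}^m\ \sum_{w\in W^{(k)}}q^{\ell_k(w)}.
\]
In type $A$, the right side is a product of $q$-binomial coefficients.
\end{Cor}

\begin{proof}
Both statements follow by induction from $F_{k-1}\cong L_k\times^{Q_k}F_k$.
\end{proof}

For a smooth Richardson variety, the left side is the rank generating function of its Bruhat interval. Oh and Richmond \cite[Question 8.2]{OR} ask when such polynomials factor.

\section{Trapezoids and Hessenberg Graphs}\label{sec:hess}

Let $Y=G/B$, so that $W$ acts freely on $Y^T$. Let $W'$ be a reflection subgroup with root system $\Phi'$. For $x\in Y^T$, let $\Phi'^+=\{\beta\in\Phi':(x,\beta)>0\}$. Let $I\subseteq\Phi'^+$ be a lower order ideal of the root poset containing the simple roots. The corresponding regular semisimple Hessenberg variety has vertex set $W'x$ and tangent weights $wI$ at $wx$ \cite{DPS}. These are the moment graphs meant in Theorem~\ref{thm:hess}(3).

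\begin{proof}[Proof of Theorem~\ref{thm:hess}, $(3)\Rightarrow(1)\Rightarrow(2)$]
Consider the condition that $\Phi_{s_\beta z}=s_\beta\Phi_z$ for all $z\in X^T$ and $\beta\in\Phi_z$. It holds for Hessenberg graphs, and it fails along a leg of a trapezoid by (R2). This proves $(3)\Rightarrow(1)$.

If $X$ avoids the trapezoid, then the condition holds by \eqref{eq:orth} and Lemma~\ref{lem:ranktwo}. Induction along paths then shows that $X^T$ is the orbit of $x$ under the group generated by the $s_\beta$ with $\beta\in\Phi_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hess}, $(2)\Rightarrow(3)$]
Let $X^T=W'x$. All edges of $X$ are parallel to roots of $\Phi'$. Say $\delta\in\Phi'^+$ is \textit{present} at $wx$ if $w\delta\in\Phi_{wx}$, and call $\delta$ the \textit{type} of the corresponding edge. In a residue $\Fl(3)$ the types are $\epsilon$, $\epsilon'$ and $\epsilon+\epsilon'$, the last being long. The simple roots are present everywhere, because they give the edges of $\operatorname{conv}(X^T)$.

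We claim that each root is present everywhere or nowhere. If not, let $\delta$ be a counterexample of least height. No trapezoid has a long base of type $\delta$. Indeed, the type of its short base would be a counterexample of smaller height.

There are a vertex $z$ and a simple root $\epsilon_3$ such that $\delta$ is present at $z$ and absent at the other end of the edge of type $\epsilon_3$. By \eqref{eq:orth} and Lemma~\ref{lem:ranktwo}, these two edges span a trapezoid with a base of type $\delta$. This is the short base, so $(\delta,\epsilon_3)=-1$.

Since $\delta$ is not simple, there is a simple root $\kappa$ with $(\delta,\kappa)=1$. The residue at $z$ spanned by the edges of types $\delta$ and $\kappa$ has $\delta$ as its long type, so it is full. Thus $\delta-\kappa$ is present at $z$, and hence everywhere. Write $\{\kappa,\delta-\kappa\}=\{\epsilon_1,\epsilon_2\}$ with $(\epsilon_1,\epsilon_3)=0$ and $(\epsilon_2,\epsilon_3)=-1$. Then $\epsilon_1,\epsilon_2,\epsilon_3$ are the simple roots of a system of type $A_3$.

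Identify the $24$ vertices reached from $z$ by edges of these three types with the words $abcd\in S_4$, so that an edge of type $jk$ swaps positions $j$ and $k$. The types $12$, $23$ and $34$ are present at all these words. The type $\delta=13$ is present at some of them, but not at all.

The six words with a given last letter form a hexagon or a full residue. So $13$ is present exactly when the last letter lies in a certain set $C$, with $1\le|C|\le3$. Now fix the second letter $b$. Among the six resulting words there are three edges of type $34$ and $|C\setminus\{b\}|$ edges of type $13$. If there were exactly two of type $13$, all six words would lie in one residue. That residue would be a hexagon or full, and would contain the third such edge. So $|C\setminus\{b\}|\ne2$ for every $b$, which forces $C=\{c\}$ for a single letter $c$.

At a word $abdc$, the edges of types $13$ and $34$ therefore span a trapezoid with legs of type $34$. Its long base shows that $14$ is present at $abcd$. By \eqref{eq:orth}, $14$ is also present at $acbd$. There the edges of types $14$ and $34$ span a trapezoid or a full residue. Either contains an edge of type $13$, at a word whose second letter is $c$. The last letter of this word is not in $C$, a contradiction. This proves the claim.

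Let $I$ be the set of roots present everywhere. The claim excludes trapezoids. If $\delta\in I$ and $\kappa$ is simple with $\delta-\kappa\in\Phi'^+$, then the residue spanned by $\delta$ and $\kappa$ contains a long edge, so it is full. Hence $\delta-\kappa\in I$, and $I$ is a lower order ideal.
\end{proof}

\section{Future Directions}\label{sec:future}

The hypothesis on $\Phi$ cannot simply be dropped from Theorem~\ref{thm:longest} and Corollary~\ref{cor:families}. The odd symplectic Grassmannians \cite{Mi} include smooth Schubert varieties of type $C$ which have Picard number one and are not homogeneous.

\begin{Prob}
Find the analog of Theorem~\ref{thm:main} for groups with two root lengths, and for Kac--Moody groups.
\end{Prob}

The two patterns can occur together. An example is the closure of a general $T$-orbit in the smooth Schubert divisor $\{V_\bullet: V_1\subset\C^3\}$ of $\Fl(4)$; see \cite{LMP}.

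\begin{Prob}
Describe the smooth $T$-varieties which contain both a hexagon and a trapezoid.
\end{Prob}

\begin{Prob}
Is every smooth $T$-variety in $G/B$ which avoids the trapezoid diffeomorphic to a Hessenberg variety?
\end{Prob}

\begin{thebibliography}{GKM}
\bibitem[AN]{AN} A.~Abreu and A.~Nigro, An update on Haiman's conjectures, \textit{Forum Math. Sigma} 12 (2024), e86.
\bibitem[Av]{Av} L.~Avramov, Flat morphisms of complete intersections, \textit{Soviet Math. Dokl.} 16 (1975).
\bibitem[BB]{BB} A.~Bia{\l}ynicki-Birula, Some theorems on actions of algebraic groups, \textit{Ann. of Math.} 98 (1973).
\bibitem[BBr]{BBr} S.~Billey and T.~Braden, Lower bounds for Kazhdan--Lusztig polynomials from patterns, \textit{Transform. Groups} 8 (2003).
\bibitem[BP]{BP} S.~Billey and A.~Postnikov, Smoothness of Schubert varieties via patterns in root subsystems, \textit{Adv. in Appl. Math.} 34 (2005).
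\bibitem[BW]{BW} S.~Billey and J.~Weaver, Criteria for smoothness of positroid varieties via pattern avoidance, Johnson graphs, and spirographs, arXiv:2207.06508.
\bibitem[BSU]{BSU} M.~Brion, P.~Samuel and V.~Uma, \textit{Lectures on the structure of algebraic groups and geometric applications}, Hindustan Book Agency, 2013.
\bibitem[BHL]{BHL} P.~Brosnan, J.~Hong and D.~Lee, Geometry of regular semisimple Lusztig varieties, arXiv:2504.15868.
\bibitem[CK]{CK} J.~Carrell and J.~Kuttler, Smooth points of $T$-stable varieties in $G/B$ and the Peterson map, \textit{Invent. Math.} 151 (2003).
\bibitem[DPS]{DPS} F.~De~Mari, C.~Procesi and M.~Shayman, Hessenberg varieties, \textit{Trans. Amer. Math. Soc.} 332 (1992).
\bibitem[GS]{GS} I.~Gelfand and V.~Serganova, Combinatorial geometries and torus strata on homogeneous compact manifolds, \textit{Russian Math. Surveys} 42 (1987).
\bibitem[GKM]{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, Equivariant cohomology, Koszul duality, and the localization theorem, \textit{Invent. Math.} 131 (1998).
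\bibitem[HLP]{HLP} J.~Hong, E.~Lee and S.~Park, Intersections of Schubert varieties and smooth $T$-stable subvarieties of flag varieties, arXiv:2506.21180.
\bibitem[KLS]{KLS} A.~Knutson, T.~Lam and D.~Speyer, Positroid varieties: juggling and geometry, \textit{Compos. Math.} 149 (2013).
\bibitem[LMP]{LMP} E.~Lee, M.~Masuda and S.~Park, Torus orbit closures in the flag variety, arXiv:2203.16750.
\bibitem[McG]{McG} W.~McGovern, Closures of $K$-orbits in the flag variety for $U(p,q)$, arXiv:0905.0127.
\bibitem[MT]{MT} W.~McGovern and P.~Trapa, Pattern avoidance and smoothness of closures for orbits of a symmetric subgroup in the flag variety, arXiv:0904.4493.
\bibitem[Mi]{Mi} I.~Mihai, Odd symplectic flag manifolds, \textit{Transform. Groups} 12 (2007).
\bibitem[OR]{OR} S.~Oh and E.~Richmond, Coxeter groups and Billey--Postnikov decompositions, arXiv:2409.03096.
\bibitem[Ohn]{Ohn} C.~Ohn, A class of $T$-stable $(\PP^1\times\dots\times\PP^1)$'s in $G/B$, arXiv:math/0007006.
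\bibitem[RS]{RS} E.~Richmond and W.~Slofstra, Billey--Postnikov decompositions and the fibre bundle structure of Schubert varieties, \textit{Math. Ann.} 366 (2016).
\bibitem[Ry]{Ry} K.~Ryan, On Schubert varieties in the flag manifold of $Sl(n,\C)$, \textit{Math. Ann.} 276 (1987).
\bibitem[Wi]{Wi} M.~Wiemeler, Torus manifolds and non-negative curvature, \textit{J. Lond. Math. Soc.} 91 (2015).
\bibitem[Wo]{Wo} J.~Wolper, A combinatorial approach to the singularities of Schubert varieties, \textit{Adv. Math.} 76 (1989).
\end{thebibliography}

\end{document}
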